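\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sM}{\mathsf{M}}

\begin{document}
\title{Templates and the Graph Homology of $A_{\infty}$-Bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the homology of the complex of closed graphs labeled by the operations of an $A_\infty$-bialgebra. In characteristic zero it is the direct sum of the homologies of the mapping class groups of all templates. We prove that the mapping class group of every punctured hyperbolic surface occurs among these groups. Thus a finite dimensional $\Z/2$-graded $A_\infty$-bialgebra defines cohomology classes on the moduli spaces of pointed curves. The proof also gives a contractible complex on which the mapping class group of a shift of finite type acts with finite stabilizers.
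\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a field of characteristic zero. An $A_\infty$-bialgebra $H$ over $k$ has an operation $H^{\otimes m}\to H^{\otimes n}$ of degree $m+n-3$ for all $m,n\geq1$ with $m+n\geq3$. Saneblidze and Umble \cite{SU} organize the relations among these operations by means of biassociahedra and show that loop space homology carries such a structure. Markl \cite{Markl} obtains operations of the same arities and degrees as the generators $\theta_m^n$ of a minimal resolution $\sM$ of the bialgebra PROP. Here an $A_\infty$-bialgebra means an algebra over $\sM$. No formula for the differential of $\sM$ will be needed.

Both constructions concern composites along graphs without directed cycles. When $H$ is finite dimensional one can also take traces, and every closed directed graph labeled by the $\theta_m^n$ then has a value. The connected closed graphs span a chain complex $\cG$, the \emph{graph complex of $A_\infty$-bialgebras}. For $A_\infty$-algebras with an inner product, the corresponding complex computes the homology of the moduli spaces of curves, by work of Harer \cite{Harer}, Penner \cite{Penner} and Kontsevich \cite{Kontsevich}. In this paper we determine what $\cG$ computes.

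The answer is dynamical. A \emph{template} is a finite directed graph with linear orders on the incoming and on the outgoing edges at each vertex (cf.\ Definition \ref{template}). It is the combinatorial datum of an orientable template in the sense of Birman and Williams \cite{BW}, which models a hyperbolic set of a flow in dimension three. The bi-infinite paths in a template $G$ form a compact space $Y(G)$ with a flow, whose stable and unstable sets are ordered. Two templates are \emph{equivalent} if some homeomorphism of these spaces preserves oriented orbits and both orders. The \emph{mapping class group} $\Mod(G)$ consists of the isotopy classes of such homeomorphisms of $Y(G)$. Our main results are Theorems \ref{main} and \ref{surface}:\smallskip

\noindent(i) (Decomposition) \textit{There is an isomorphism}
\[
H_*(\cG)\;\cong\;\bigoplus_{[G]}H_*(\Mod(G);k),
\]
\textit{where $[G]$ ranges over the equivalence classes of templates.}\smallskip

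\noindent(ii) (Surfaces) \textit{A compact connected oriented surface $\Sigma$ with nonempty boundary and $\chi(\Sigma)<0$ determines, and is determined by, a class $[G]$ with $\Mod(G)\cong\Mod(\Sigma)$.}\smallskip

\noindent Hence the moduli spaces of curves, which account for all of the graph homology of $A_\infty$-algebras, form one family of summands in that of $A_\infty$-bialgebras.

The closest earlier results are the following. Markl, Merkulov and Shadrin \cite{MMS} computed the homology of the $A_\infty$-operad with traces adjoined. They deduced the homology of a complex of directed ribbon graphs in which each directed cycle carries only products or only coproducts. Hillman \cite{Hillman} and Jeandel \cite{Jeandel} related closed diagrams for commutative and cocommutative bialgebras to flow equivalence of shifts of finite type. Kauffman, Saito and Sullivan \cite{KSS} derived invariants of templates from bialgebras; for the relation between template moves and basic sets see \cite{Yu}. These last four papers concern only what is here degree zero.

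To prove (i) we cut graphs open, which replaces $\cG$ by a category of templates, and then show that a poset of marked templates is contractible. The first step is in the spirit of Costello's treatment of ribbon graphs \cite{Costello}, and the poset plays the role of the spine of Outer space \cite{CV}. The contraction refines a varying Markov partition by a fixed one. That idea is due to Wagoner \cite{Wagoner} (see also \cite{Epperlein}), who used it for a shift up to conjugacy. For flows the two partitions have no common unit of time, and we must interpolate their clocks as well.

The last section contains the applications to moduli of curves and to shifts of finite type.

\section{Combinatorial and Dynamical Tools}\label{tools}

\subsection{Templates and Cuts}

\begin{definition}\label{template}
A \textbf{template} is a finite connected directed graph $G$, other than a directed cycle, in which the sets of incoming and of outgoing edges at each vertex are nonempty and linearly ordered. Loops and multiple edges are allowed. An edge is \textbf{idle} if it is the only edge leaving its source and the only edge entering its target. A template without idle edges is \textbf{reduced}.
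\end{definition}

A \emph{cut} of $G$ is a set $U$ of vertices that meets every directed cycle. Let $G_U$ have vertex set $U$ and one edge for each directed path of positive length that meets $U$ exactly at its two ends. Paths with a common source are compared at their first difference, and paths with a common target at their last. Bi-infinite paths in $G$ and $G_U$ correspond, and two edges of $G_U$ that cross outside $U$ can be spliced. It follows that $G_U$ is a template. For cuts $W\subseteq U$ we have $(G_U)_W=G_W$.

If an edge $e_1\cdots e_a$ of $G_U$ is idle, so is $e_1$. Indeed, a second edge leaving the source of $e_1$, or entering its target, would extend to a second edge of $G_U$ with the same source or the same target. Thus $G_U$ is reduced when $G$ is.

Let $\cT$ be the category of reduced templates in which a morphism $G\to G'$ is a cut $U$ of $G$ with an isomorphism $G_U\cong G'$.

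\subsection{The Flow of a Template}

Let $X_G$ be the compact space of bi-infinite paths $x=(x_i)_{i\in\Z}$ in $G$, let $\sigma$ be the shift, and let $v_i(x)$ be the target of the edge $x_i$. A periodic path passes through a branching vertex, so it can be altered in the distant past or future. Hence nonperiodic paths are dense.

A \emph{weight} is a function $w\geq0$ on the vertices whose support is a cut. We think of a path as staying at $v$ for time $w(v)$ and crossing edges instantly. Its \emph{crossing times} are $t_0(x)=0$ and $t_{i+1}(x)=t_i(x)+w(v_i(x))$. Define
\[
Y(G,w):=X_G\times\R\,\big/\,(x,u)\sim(\sigma x,u-t_1(x)),\qquad [x,u]\cdot t:=[x,u+t],
\]
and $Y(G):=Y(G,1)$. The space $Y(G,w)$ is compact and the projection onto it is a covering. If $U$ is the support of $w$, then $Y(G,w)=Y(G_U,w)$.

A \emph{flow equivalence} is a homeomorphism that carries oriented orbits to oriented orbits. Two flow equivalences $h,h'$ are \emph{isotopic} if $h'(y)=h(y)\cdot\beta(y)$ for a continuous real function $\beta$.

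\begin{lemma}\label{lift}
Let $h:Y(G,w)\to Y(G')$ be a flow equivalence.
\begin{enumerate}
\item[(i)] We have $h[x,u]=[\xi x,c(x,u)]$, where $\xi:X_G\to X_{G'}$ and $c$ are continuous, each $c(x,\cdot)$ is an increasing homeomorphism of $\R$, and for some continuous $\kappa:X_G\to\Z$,
\begin{equation}\label{equiv}
\xi\sigma x=\sigma^{\kappa(x)}\xi x,\qquad c(\sigma x,u-t_1(x))=c(x,u)-\kappa(x).
\end{equation}
\item[(ii)] The maps that occur as $\xi$ for $h$, or for any equivalence isotopic to $h$, are the maps $x\mapsto\sigma^{m(x)}\xi x$ with $m:X_G\to\Z$ continuous. The pair $(h,\xi)$ determines $c$, and $\xi$ determines $\kappa$.
\item[(iii)] Let $c'$ be continuous, be strictly increasing in $u$, and satisfy (\ref{equiv}) for a weight $w'$. Then $(\xi,c')$ defines a flow equivalence $Y(G,w')\to Y(G')$, which is isotopic to $h$ if $w'=w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $X_G$ is compact and totally disconnected, $h$ lifts to $X_{G'}\times\R$ over $X_G\times0$, and hence over $X_G\times\R$. The first coordinate of the lift is independent of $u$. Two lifts differ by a locally constant deck transformation, which gives (\ref{equiv}). The difference $c(x,u+1)-c(x,u)$ is a positive function on the compact space $Y(G,w)$, so $c(x,\cdot)$ is onto. An isotopy changes only $c$. The uniqueness statements hold at nonperiodic $x$, where $\xi x$ is nonperiodic, and hence everywhere. In (iii), the map $(x,u)\mapsto(x,c(x,\cdot)^{-1}c'(x,u))$ descends to a flow equivalence $Y(G,w')\to Y(G,w)$, and when $w'=w$ we take $\beta=c'-c$.
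\end{proof}

We call $\xi$ a \emph{code} and $c$ a \emph{clock} of $h$. For a cut $U$, replacing each edge of $G_U$ by its path gives a map $\varphi:X_{G_U}\to X_G$, indexed so that $\varphi(x)_0$ is the first edge of the path $x_0$. It is a code of a flow equivalence $Y(G_U)\to Y(G)$.

\subsection{The Mapping Class Group $\Mod(G)$}

If distinct paths $x,x'$ agree in the distant past, write $x<_ux'$ when $x_i<x'_i$ at the first difference. If they agree in the distant future, define $x<_sx'$ by the last difference. By (\ref{equiv}), a code takes paths that agree on $(-\infty,N]$ to paths that agree in the distant past, once $N$ is large.

\begin{definition}
A flow equivalence is \textbf{monotone} if, for some $N$, its code preserves $<_u$ on pairs that agree on $(-\infty,N]$ and preserves $<_s$ on pairs that agree on $[-N,\infty)$. Templates $G,G'$ are \textbf{equivalent} if there is a monotone flow equivalence $Y(G)\to Y(G')$. The \textbf{mapping class group} $\Mod(G)$ is the group of isotopy classes of monotone flow equivalences of $Y(G)$.
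\end{definition}

Both orders are shift invariant and total on each class of asymptotic paths. So monotonicity depends only on the isotopy class and is preserved by composition and inversion. The equivalence $Y(G_U)\to Y(G)$ is monotone.

\section{The Graph Complex}

\subsection{The Graph Complex Defined}

An \emph{ordered span} from a finite set $I$ to a finite set $J$ is a pair of surjections $I\leftarrow E\rightarrow J$ of finite sets with linearly ordered fibers. The PROP $\sB$ of bialgebras without unit or counit has the isomorphism classes of ordered spans as a basis (\cite{Pirashvili}, \cite[Proposition 6.2]{EE}). A composite of products and coproducts equals the span of its directed paths from inputs to outputs, ordered by first and last differences.

Markl \cite{Markl} constructed a differential $\partial$ on the free PROP $\sM$ generated by the $\theta_m^n$ for which the projection $\rho:\sM\to\sB$ is a homology isomorphism. We use one further property:
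\begin{enumerate}
\item[(P)] \textit{Each monomial of $\partial\theta_m^n$ has a directed path from each input to each output.}
\end{enumerate}
Markl builds $\partial$ genus by genus, by solving equations $\partial_0a=b$. Here $\partial_0$ preserves the number of directed paths from each input to each output, so (P) holds when the solutions are chosen homogeneous. Everything below applies to any differential on $\sM$ that satisfies (P) and makes $\rho$ a homology isomorphism.

\begin{definition}
The \textbf{graph complex} $\cG$ is spanned by the finite connected directed graphs without legs whose vertices are labeled by generators $\theta_m^n$, modulo isomorphism with the Koszul sign rule. Its differential substitutes $\partial\theta_m^n$ for one label at a time.
\end{definition}

Thus $\cG$ is the connected part without legs of the wheeled completion of $\sM$ \cite{MMS}, with the circle that has no vertices omitted.

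\subsection{Cutting a Closed Graph}

\begin{proposition}\label{cutting}
$H_*(\cG)\cong H_*(B\cT;k)$.
\end{proposition}

\begin{proof}
Let $D_{p,q}$ be spanned by graphs of degree $q$ in $\cG$ together with sets of edges $C_0\supseteq\cdots\supseteq C_p$ that meet every directed cycle, again modulo isomorphism. The alternating sum of the omissions of the $C_i$ and the differential $\partial$ make $D$ a double complex. For a fixed graph the sets $C_i$ range over a poset with a greatest element. Since coinvariants of finite groups are exact, the total homology of $D$ is $H_*(\cG)$.

Now compute with $\partial$ first. Cutting a graph at $C_0$ gives a monomial of $\sM$ with inputs and outputs indexed by $C_0$ and with no bare strand, that is, no component without vertices. To any monomial attach its set of bare strands and the relation that tells which inputs are joined to which outputs by directed paths. By (P), $\partial$ preserves these data. So does $\rho$, if a bare strand of a span means an element that is alone in both of its fibers. Hence $\rho$ is a homology isomorphism on the summand belonging to each choice of data. The data determine whether the closed graph is connected and whether $C_i$ meets every directed cycle.

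A connected ordered span from $C_0$ to itself without bare strands is a reduced template $G$ with vertex set $C_0$, and omitting $C_0$ replaces $G$ by $G_{C_1}$. Therefore the $\partial$-homology of $D_{p,*}$ lies in degree zero and has as a basis the isomorphism classes of strings of $p$ morphisms in $\cT$. Let $\cT_p$ be the groupoid of these strings. The realization of $p\mapsto B\cT_p$ is homotopy equivalent to $B\cT$. The automorphism groups in $\cT_p$ are finite, so the complex $k[\pi_0\cT_\bullet]$ computes $H_*(B\cT;k)$.
\end{proof}

\section{Marked Templates}\label{marked}

\subsection{The Poset $\cP$}

Fix a template $G_0$. A \emph{marking} of a template $G$ is an isotopy class of monotone flow equivalences $Y(G)\to Y(G_0)$. An equivalence $Y(G,w)\to Y(G_0)$ \emph{represents} the marking if it has the same codes. A marking of $G$ induces one of each $G_U$.

\begin{lemma}\label{rigid}
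At most one morphism between two reduced marked templates preserves the markings.
\end{lemma}

\begin{proof}
Two such morphisms $G\to G'$ give substitutions $\varphi,\varphi':X_{G'}\to X_G$. By Lemma \ref{lift}, $\varphi(x)=\sigma^{j(x)}\varphi'(x)$ with $j$ continuous, and
\[
j(\sigma x)-j(x)=|\varphi(x_0)|-|\varphi'(x_0)|,
\]
where bars denote lengths of paths. If $x$ and $x'$ agree in negative indices, then $j(\sigma^{-i}x)=j(\sigma^{-i}x')$ for large $i$, and so $j(x)=j(x')$. The same holds if they agree in nonnegative indices. By splicing, $j(x)$ depends only on the source $v$ of $x_0$.

Suppose that $j=a>0$ at $v$. Then the last $a$ edges of the past of $\varphi(x)$ are the first $a$ edges of the future of $\varphi'(x)$. The past and the future of $x$ vary independently, so these edges form a fixed path $e_1\cdots e_a$. Every long path into $\varphi(v)$ ends with it, and every long path out of $\varphi'(v)$ begins with it. Hence $e_1$ is idle, which is impossible. The case $a<0$ is symmetric. So $j=0$ and the morphisms coincide.
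\end{proof}

Consequently the reduced marked templates form a category equivalent to a poset $\cP$, in which $G_U\leq G$.

The idle edges of an arbitrary marked template $G$ divide its vertices into maximal directed paths, some of length zero. Let $U$ contain one vertex from each. Then $G_U$ is $G$ with its idle edges collapsed. It defines an element $r(G)\in\cP$ that is independent of $U$. For every cut $W$,
\begin{equation}\label{reduction}
r(G_W)\leq r(G),\quad\text{with equality if $W$ meets every maximal idle path.}
\end{equation}
To see this, choose the vertices of $U$ in $W$ whenever possible. Then $r(G_W)=G_{U\cap W}$.

\subsection{Windows and Samples}

Let $G$ be marked and let $w$ be a weight with support $U$. The \emph{position} $\pos(y)$ of $y\in Y(G,w)$ is the edge of $G_U$ being crossed, if there is one. Otherwise it is the current vertex together with the time spent there so far. The \emph{itinerary} $t\mapsto\pos(y\cdot t)$ determines $y$. Its restriction to $[-n,n]$ is the \emph{window} $y|n$.

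An equivalence $h:Y(G,w)\to Y(G_0)$ is \emph{$n$-local} if $\pos(h(y))$ depends only on $y|n$. Write $h(y\cdot t)=h(y)\cdot\tau(y,t)$, where $\tau([x,u],t)=c(x,u+t)-c(x,u)$. A position in $Y(G_0)$ determines the clock modulo $\Z$. So for $n$-local $h$ and $a\leq0\leq b$ we have:
\begin{enumerate}
\item[(L)] \textit{The itinerary of $y$ on $[a-n,b+n]$ determines $\tau(y,\cdot)$ on $[a,b]$ and the itinerary of $h(y)$ on $[\tau(y,a),\tau(y,b)]$.}
\end{enumerate}

\begin{definition}
A \textbf{state map} on $Y(G,w)$ is a map of the form
\[
\pi(y)=y|n\qquad\text{or}\qquad\pi(y)=(y|n,\ h(y)|s),
\]
where $n,s\geq0$ are real and $h$ is an $n$-local representative of the marking. A state is \textbf{regular} if no end of its windows is a crossing. A \textbf{chamber} is a maximal arc of regular states along an orbit. A \textbf{sample} is a finite set $S$ of regular states such that $\pi^{-1}(S)$ meets every orbit.
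\end{definition}

We argue for the second form. For the first, ignore the second window.

\begin{lemma}\label{states}
Let $\pi$ be a state map.
\begin{enumerate}
\item[(i)] If $\pi(y)=\pi(y')$, some $y''$ satisfies $\pi(y''\cdot t)=\pi(y\cdot t)$ for $t\leq0$ and $\pi(y''\cdot t)=\pi(y'\cdot t)$ for $t\geq0$.
\item[(ii)] There are finitely many chambers. An orbit that meets a chamber runs through all of it.
\item[(iii)] The fiber of a regular state $a$ is $\{[x,u_a]:x\in R_a\}$ for a number $u_a$ and a compact open set $R_a\subseteq X_G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $y''$ have the itinerary of $y$ on $(-\infty,n]$ and that of $y'$ on $[-n,\infty)$. By (L), $h(y'')$ follows $h(y)$ in negative time and $h(y')$ in positive time, with the same clocks. Since $h(y)|s=h(y')|s$, it follows $h(y)$ on $(-\infty,s]$ and $h(y')$ on $[-s,\infty)$.

(ii) A window $y|n$ is given by one of finitely many paths and an offset in a bounded interval. For a fixed path, $\pos(h(y))$ depends only on the offset and advances strictly with it through a bounded stretch of an orbit. So finitely many offsets put an end of either window at a crossing. Each $y|n$ allows finitely many $h(y)|s$. Hence there are finitely many singular states. By (L), any state determines the states that follow and precede it, up to but excluding the nearest singular ones. Both claims follow.

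(iii) Write $a=\pi[x^a,u_a]$ with $0\leq u_a<t_1(x^a)$. The points with the same first window are the $[x,u_a]$ for which $x$ has the same vertices and edges as $x^a$ on the index range $I_a$ met by that window. For such $x$, locality shows that
\begin{equation}\label{offset}
m(x):=c(x,u_a)-c(x^a,u_a)
\end{equation}
is an integer. The second windows agree exactly when $\sigma^{m(x)}\xi x$ agrees with $\xi x^a$ on the index range $J_a$ met by the second window. These conditions define $R_a$.
\end{proof}

For a sample $S$, let $H_S$ be the directed graph with vertex set $S$ whose edges are the trajectories $t\mapsto\pi(y\cdot t)$ between consecutive visits to $S$.

\begin{lemma}\label{sample}
The graph $H_S$ is a marked template in a canonical way. The element $\Phi(\pi):=r(H_S)$ of $\cP$ is the same for all samples $S$ that meet every chamber, and $r(H_S)\leq\Phi(\pi)$ for every sample.
\end{lemma}

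\begin{proof}
By Lemma \ref{states}(iii) and compactness, the return time to $C=\pi^{-1}(S)$ is bounded and the next trajectory is a locally constant function on $C$. So $H_S$ is finite. The map $C\to X_{H_S}$ is continuous and injective, and it turns the return map into the shift. Its image is dense by Lemma \ref{states}(i), so it is a homeomorphism. This gives a flow equivalence $Y(H_S)\to Y(G,w)$, canonical up to isotopy.

Fix $a\in S$ and consider the points of $\pi^{-1}(a)$ with a given past. They are ordered by the first difference of their itineraries. Their images under $h$ are ordered in the same way, as one sees by flowing backward and using (L) and monotonicity. By (L), the points that leave $a$ along a given edge of $H_S$ are those with a prescribed initial segment in each of the two itineraries. They form an intersection of two intervals, hence an interval. This orders the edges leaving $a$, independently of the chosen past. The incoming edges are ordered dually. These are the unique orders that make the equivalence monotone, and $H_S$ becomes a marked template.

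If $S\subseteq S'$, then $H_S=(H_{S'})_S$. Consecutive elements of $S'$ in a chamber are joined by an idle edge, by Lemma \ref{states}(ii). The remaining claims follow from (\ref{reduction}), applied to unions of samples.
\end{proof}

\begin{remark}\label{fibers}
Positions determine elapsed time, so a trajectory is determined by its succession of states. Thus $H_S$ depends only on the oriented orbits and the fibers of $\pi$. If a marking-preserving equivalence matches the fibers of two state maps $\pi$ and $\pi'$, then $\Phi(\pi)=\Phi(\pi')$: use a sample that is regular for both and meets all chambers of both.
\end{remark}

Give $\cP$ the topology whose open sets are the sets closed upward.

\begin{lemma}\label{continuous}
Fix $G$ and a code $\xi$ of its marking. Let $\pi_z$ be state maps of the same form whose data $w,n,s,c$ depend continuously on a parameter $z$. Then $z\mapsto\Phi(\pi_z)$ is continuous.
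\end{lemma}

\begin{proof}
Let $S$ be a sample that meets every chamber at $z_0$, and choose $x^a,u_a$ for $a\in S$ as in Lemma \ref{states}(iii). For $z$ near $z_0$, the states $a_z=\pi_z[x^a,u_a]$ are regular and have the same ranges $I_a,J_a$. The integers (\ref{offset}) are also unchanged, by uniform continuity. So the fiber of $a_z$ is $\{[x,u_a]:x\in R_a\}$ with $R_a$ independent of $z$.

The preimage of these fibers in $X_G\times\R$ consists of the sheets
\[
\{(x,\ t_i(x)+u_a):\sigma^ix\in R_a\},\qquad a\in S,\ i\in\Z.
\]
They are disjoint at $z_0$. By compactness and shift invariance, they stay disjoint and in the same order for $z$ near $z_0$. Hence the $a_z$ form a sample $S_z$, with the same return map on $\bigsqcup R_a$.

By (L), two points of $R_a$ leave along the same edge exactly when they reach the same sheet next and their paths in $G$ and $G_0$ agree on the ranges swept out by the two windows. This condition does not involve $z$. So $H_{S_z}=H_S$. The markings agree, since $\xi$ on $\bigsqcup R_a$ is a code of both, and the markings determine the orders. Thus $\Phi(\pi_z)\geq r(H_{S_z})=\Phi(\pi_{z_0})$.
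\end{proof}

\subsection{The Contractibility of $\cP$}

\begin{theorem}\label{contractible}
The order complex $|\cP|$ is contractible.
\end{theorem}

\begin{proof}
The poset contains $r(G_0)$. By McCord's theorem \cite[Theorem 2]{McCord}, the map $\mu:|\cP|\to\cP$ that sends a point to the largest element of its support is a weak homotopy equivalence. It suffices to show that $\mu$ is null-homotopic on $|Q|$ for every finite $Q\subseteq\cP$.\smallskip

\noindent\emph{Step 1: Interpolating the clocks.} For each element of $Q$, choose a representative of its marking as follows. Start with any clock $c$, and approximate $c(x,0)$ by a locally constant function $b$ so closely that $b(x)<b(\sigma x)+\kappa(x)$. Replace $c$ by the clock that equals $b(x)$ at $0$, satisfies (\ref{equiv}), and is linear between consecutive integers. Lemma \ref{lift}(iii) allows this.

A simplex of $|Q|$ is a marked template $G$ with cuts $V_0\supset\cdots\supset V_l$, where $V_0$ is the set of all vertices. Fix a code $\xi$ of $G$. The chosen representative for $G_{V_j}$ is an equivalence $Y(G,1_{V_j})\to Y(G_0)$ with code $\xi$ and a clock $c_j$. Let $t_i^j$ be the crossing times of the weight $1_{V_j}$. At the point with barycentric coordinates $z=(z_j)$, put $w_z=\sum_jz_j1_{V_j}$ and
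\begin{equation}\label{clock}
c_z\Big(x,\ \sum_jz_jt_i^j(x)\Big):=\sum_jz_j\,c_j\big(x,t_i^j(x)\big),
\end{equation}
and extend $c_z$ linearly between crossing times. Its slopes are weighted averages of slopes of the $c_j$, so they lie between two positive constants. Thus $c_z(x,u)$ is continuous in $(x,u,z)$, increases strictly in $u$, and satisfies (\ref{equiv}). It defines a representative $h_z:Y(G,w_z)\to Y(G_0)$ of the marking. Formula (\ref{clock}) is compatible with a change of code and with passage to a face, so $h_z$ depends only on the point $z\in|Q|$.

For $u$ in a bounded interval, $c_z(x,u)$ is bounded and depends on boundedly many coordinates of $x$, uniformly in $z$. Moreover $w_z\leq1$, so a long window shows many edges on both sides. Hence there is an $n$ for which every $h_z$ is $n$-local.\smallskip

\noindent\emph{Step 2: For some $K$, the window $h_z(y)|K$ determines $y|n$ for all $z$.} Over a closed simplex, $(z,y)\mapsto(z,h_z(y))$ is a continuous bijection of compact metrizable spaces, so its inverse is uniformly continuous. Suppose that $h_z(y)|K=h_z(y')|K$ with $K$ large. Then $y=[x,u]$ and $y'=[x',u']$, where $0\leq u\leq1$, the number $u'$ is close to $u$, and $x'$ agrees with $x$ on a long central block. The number $c_z(x',u')=c_z(x,u')$ is close to $c_z(x,u)$ and congruent to it modulo $\Z$. Hence $u'=u$ and $y|n=y'|n$.\smallskip

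\noindent\emph{Step 3: The homotopy.} On $Y(G,w_z)$ define
\[
\pi_{z,\lambda}(y)=
\begin{cases}
y|\lambda, & 0\leq\lambda\leq n,\\
\big(y|n,\ h_z(y)|(\lambda-n)\big), & n\leq\lambda\leq n+K.
\end{cases}
\]
At $\lambda=n$ the two formulas have the same fibers, because $h_z$ is $n$-local. By Remark \ref{fibers} and Lemma \ref{continuous}, $(z,\lambda)\mapsto\Phi(\pi_{z,\lambda})$ is a well-defined continuous map $|Q|\times[0,n+K]\to\cP$.

At $\lambda=0$ the chambers are the vertices in the support of $w_z$, so $\Phi(\pi_{z,0})=\mu(z)$. At $\lambda=n+K$, Step 2 shows that $h_z$ matches the fibers of $\pi_{z,\lambda}$ with those of the state map $y\mapsto y|K$ on $Y(G_0)$. By Remark \ref{fibers}, the homotopy ends at a constant map.
\end{proof}

\begin{theorem}\label{main}
There is a homotopy equivalence $B\cT\simeq\coprod_{[G]}B\Mod(G)$, where $[G]$ ranges over the equivalence classes of templates. Consequently,
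\[
H_*(\cG)\cong\bigoplus_{[G]}H_*(\Mod(G);k).
\]
\end{theorem}

\begin{proof}
Morphisms of $\cT$ join equivalent templates, so $\cT$ is the disjoint union of the full subcategories $\cT_{[G_0]}$ on the equivalence classes. Markings pass bijectively along morphisms, and $\Mod(G_0)$ acts simply transitively on the markings of each object. So the nerve of the category of reduced marked templates is a principal $\Mod(G_0)$-covering of $B\cT_{[G_0]}$. It is contractible by Lemma \ref{rigid} and Theorem \ref{contractible}. Now apply Proposition \ref{cutting}.
\end{proof}

\section{The Template of a Surface}

Let $\Sigma$ be a compact connected oriented surface with nonempty boundary and $\chi(\Sigma)<0$. Let $\Mod(\Sigma)$ be the group of isotopy classes of its orientation preserving homeomorphisms, which may rotate and permute the boundary circles. Choose a spine $\Lambda\subset\Sigma$ with all valences at least $3$.

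\begin{definition}
The \textbf{geodesic template} $G_\Lambda$ has the oriented edges of $\Lambda$ as vertices. It has an edge $e\to e'$ whenever $e'$ follows $e$ and is not the reverse $\bar e$. The edges leaving $e$ are ordered counterclockwise from $\bar e$, and those entering $e'$ counterclockwise from $e'$.
\end{definition}

Let $F=\pi_1\Sigma$, let $T$ be the universal cover of $\Lambda$, and let $\widetilde Y$ be the space of unit speed geodesics in $T$. Then $Y(G_\Lambda)=\widetilde Y/F$. The orbits in $\widetilde Y$ are the pairs $(a,b)$ of distinct backward and forward ends. The Cantor set $\partial T$ is cyclically ordered. On geodesics from $a$, the order $<_u$ is the cyclic order cut at $a$. On geodesics to $b$, the order $<_s$ is the cyclic order cut at $b$.

A \emph{gap} is a pair of consecutive points $a,a^+$ of $\partial T$. Filling in the gaps turns a closed arc of $\partial T$ into an interval. Therefore:
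\begin{enumerate}
\item[(C)] \textit{A locally constant function on a closed arc of $\partial T$ is constant if it has equal values at the two points of each gap in the arc.}
\end{enumerate}

\begin{theorem}\label{surface}
$\Mod(G_\Lambda)\cong\Mod(\Sigma)$. The geodesic templates of two surfaces are equivalent if and only if the surfaces are homeomorphic.
\end{theorem}

\begin{proof}
Let primes refer to a second surface. Call an isomorphism $\alpha:F\to F'$ \emph{geometric} if its extension $f:\partial T\to\partial T'$ preserves cyclic orders. The stabilizers of the gaps are the peripheral subgroups. By the Dehn--Nielsen--Baer theorem \cite[Theorem 8.8]{FM}, geometric isomorphisms up to conjugation correspond bijectively to isotopy classes of orientation preserving homeomorphisms $\Sigma\to\Sigma'$.

A geometric $\alpha$ induces a monotone equivalence $h_\alpha$ by the averaging construction familiar for geodesic flows (cf.\ \cite{Gromov}). Choose a continuous $\alpha$-equivariant map $\psi:T\to T'$. For a geodesic $\gamma$ with ends $(a,b)$, let $p(t)$ be the projection of $\psi\gamma(t)$ to the oriented line $(fa,fb)$. Since $\psi$ is a quasi-isometry, $p(t+L)>p(t)$ for some $L$ independent of $\gamma$ and $t$. The average of $p$ over $[t,t+L]$ then increases strictly with $t$. This gives an $\alpha$-equivariant homeomorphism $\widetilde Y\to\widetilde Y'$ that acts on orbits by $f\times f$. Any two such homeomorphisms descend to isotopic equivalences. We obtain a homomorphism $\Mod(\Sigma)\to\Mod(G_\Lambda)$. An element of its kernel fixes every closed orbit, hence every conjugacy class of $F$, and such an automorphism of a free group is inner \cite{Grossman}.

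It remains to show that every monotone $h:Y(G_\Lambda)\to Y(G_{\Lambda'})$ is isotopic to some $h_\alpha$.\smallskip

\noindent\emph{Step 1: Branches.} A \emph{branch} at an orbit $(a,b)$ of $\widetilde Y$ is a lift of $h$ to $\widetilde Y'$ along that orbit. Its \emph{value} is the orbit it traces. The group $F'$ acts simply transitively on the branches at each orbit. A \emph{cylinder} is the set of geodesics that agree with a given one on $[-N,N]$. Fix $N$ so large that $h$ carries each cylinder into a set whose diameter is small compared with the distance between sheets of $\widetilde Y'$. Branches at points of a cylinder are \emph{adjacent} if they lie in the same sheet at time $0$.

Two orbits $(a,b)$ and $(a,b_1)$ can be parametrized to agree on $(-\infty,N]$. Adjacent branches along them stay adjacent at all negative times, so their values have the same backward end. This defines a transitive \emph{transport} of branches among the orbits from $a$. Given a branch $B$ at $(a,b)$, let $f_B(b_1)$ be the forward end of the value of its transport to $(a,b_1)$, and let $f_B(a)$ be the common backward end. The map $f_B:\partial T\to\partial T'$ preserves cyclic orders because $h$ is monotone. The same construction for $h^{-1}$ gives its inverse, so it is a homeomorphism. Dually, transport among the orbits to $b$ gives a homeomorphism $g_B$ that preserves cyclic orders.\smallskip

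\noindent\emph{Step 2: Transport around a rectangle.} Fix a branch $B$ at $(a_0,b_0)$ and put $g=g_B$. Let $B_a$ be its transport to $(a,b_0)$ and put $f_a=f_{B_a}$, so that $f_a(a)=g(a)$. Let $I\ni a_0$ and $J\ni b_0$ be disjoint closed arcs. We claim that $f_a|_J$ is independent of $a\in I$.

For $a_1\in I$, a single cylinder meets the orbits $(a,b)$ for all $b\in J$ and all $a$ near $a_1$. Within a cylinder both transports are given by adjacency. So $f_a|_J$ is locally constant in $a$.

Now let $a,a^+$ be a gap in $I$ and let $b\in J$. Transport $B_a$ to $(a,b)$ and then to $(a^+,b)$. The backward end of the resulting value is the successor of $g(a)$, so the value is $(g(a^+),f_a(b))$. The transport of $B_{a^+}$ to $(a^+,b)$ has value $(g(a^+),f_{a^+}(b))$. These two branches differ by an element $\delta(b)\in F'$ that fixes $g(a^+)$, and hence $g(a)$. The function $\delta$ is locally constant, because one cylinder meets $(a,b)$ and $(a^+,b)$ for all $b$ near a given point. A nontrivial element of $F'$ fixes only two ends, and $f_a(b)$ differs from $g(a)$ and $g(a^+)$. So
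\[
\{b\in J:f_a(b)=f_{a^+}(b)\}=\{b\in J:\delta(b)=1\}.
\]
This set is open and closed and contains $b_0$. It contains both points of a gap or neither, since $f_a$ and $f_{a^+}$ preserve cyclic orders. By (C) it is all of $J$. A second use of (C), on $I$, proves the claim.\smallskip

\noindent\emph{Step 3: The isomorphism $\alpha$.} Let $a\neq a_0,b_0$ lie in no gap, and let $I$ be the arc between $a_0$ and $a$ that misses $b_0$. By Step 2, $f_a=f_B$ on the complement of $I$, whose closure contains $a$. Hence $f_B(a)=f_a(a)=g_B(a)$. Such points are dense, so $f_B=g_B$.

It follows that $f_B$ is unchanged by both kinds of transport. Any two orbits are connected by a sequence of transports, so the maps $f_B$ form a single coset $F'f$. This coset is stable under right multiplication by $F$, which permutes the branches. Thus $fFf^{-1}\subseteq F'$, and $h^{-1}$ gives the opposite inclusion. Conjugation by $f$ is an isomorphism $\alpha$. Its extension agrees with $f$ on attracting fixed points, hence everywhere, so $\alpha$ is geometric.

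At each orbit exactly one branch has $f_B=f$, and adjacent branches have the same $f_B$. These branches therefore form a continuous $\alpha$-equivariant lift of $h$ that acts on orbits by $f\times f$. So $h$ is isotopic to $h_\alpha$.
\end{proof}

\section{Applications and Examples}

Let $\mathcal M_{g,n}$ be the moduli space of smooth curves of genus $g$ with $n$ marked points. If $\Sigma$ has genus $g$ and $n$ boundary circles, $\Mod(\Sigma)$ has the rational homology of $\mathcal M_{g,n}/S_n$. Theorems \ref{main} and \ref{surface} give:

\begin{corollary}\label{moduli}
The graph homology $H_*(\cG)$ has the direct summand
\[
\bigoplus_{n\geq1,\ 2g-2+n>0}H_*(\mathcal M_{g,n}/S_n;k).
\]
\end{corollary}

This summand is infinite dimensional in every nonnegative even degree, since the Miller--Morita--Mumford classes are nonzero in large genus \cite{Miller}.

\begin{corollary}\label{classes}
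Let $H$ be a finite dimensional $\Z/2$-graded $A_\infty$-bialgebra. Then $H$ defines a class in $H^{2i}(\Mod(G);k)$ for every template $G$ and every $i\geq0$. In particular, it defines classes in $H^{2i}(\mathcal M_{g,n};k)^{S_n}$ whenever $n\geq1$ and $2g-2+n>0$.
\end{corollary}

\begin{proof}
Place the operations of $H$ at the vertices of a graph and contract along the edges. This gives an even linear map $\cG\to k$. Its value on a boundary is the supertrace of a commutator with the differential of $H$, which is zero. So it is a cocycle, and Theorem \ref{main} applies.
\end{proof}

Unlike Kontsevich's construction \cite{Kontsevich}, this one requires no inner product.

A graph of degree zero in $\cG$ is a closed diagram of products and coproducts. Cutting all of its edges gives a template. The boundary of a graph of degree one is the difference of two diagrams related by one bialgebra axiom. Thus in degree zero Theorem \ref{main} is the noncommutative counterpart of the results of \cite{Hillman} and \cite{Jeandel}:

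\begin{corollary}
Two connected closed diagrams are related by associativity, coassociativity and the Hopf relation if and only if their templates are equivalent.
\end{corollary}

\begin{example}
Let $G$ have two vertices, a loop at each, and two edges $e,e'$ from the first vertex to the second. At each vertex let the loop lie between $e$ and $e'$. Then $Y(G)$ consists of two circles and two orbits that run from one to the other, on opposite sides. Near each circle one orbit can be shifted against the other by any number of turns, and $\Mod(G)\cong\Z^2$.

The Betti numbers $1,2,1$ match the following cycles in $\cG$. The first circle is drawn either with two coproducts or with one vertex $\theta_1^3$ whose middle output returns to its input. The two terms of $\partial\theta_1^3$ then close up to the same graph and cancel. There are two dual choices for the second circle. Compare \cite[Theorem C]{MMS}.
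\end{example}

The arguments of Sections \ref{tools} and \ref{marked} remain valid when all orders are dropped. Then $\Mod(G)$ becomes the group of all flow equivalences of the mapping torus of $X_G$ modulo isotopy. Our notion of isotopy is the usual one: a path of flow equivalences lifts to the covering $X_G\times\R$, and clocks can be joined linearly. So this is the mapping class group studied by Boyle and Chuysurichay \cite{BC}. The stabilizer of a marked graph is its finite automorphism group. Theorem \ref{contractible} therefore yields the analogue for flows of Wagoner's theorem \cite{Wagoner}:

\begin{theorem}
The mapping class group of an infinite irreducible shift of finite type acts with finite stabilizers on a contractible simplicial complex, namely the order complex of its reduced marked graphs.
\end{theorem}

\begin{remark}
Two questions remain open. We have not computed $\Mod(G)$ for a general template. Nor have we determined which classes arise in Corollary \ref{classes}; in particular, we have not exhibited an $H$ whose classes are nonzero in positive degree.
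\end{remark}

\end{document}
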